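\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Ran}{\mathit{Ran}}
\newcommand{\dep}{\mathit{dep}}
\newcommand{\SM}{\mathit{SM}}
\newcommand{\PM}{\mathit{PM}^{SL}_P}
\newcommand{\LM}{M^{SL}_P}
\newcommand{\Comp}{\mathit{Comp}}
\newcommand{\la}{\leftarrow}
\newcommand{\der}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\fin}[1]{\overline{#1}}

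\begin{document}

\title{A Short Proof that Simply-Acceptability\\
Characterises Input Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bossi, Etalle, Rossi and Smaus proved that a simply-moded logic program
terminates under input-consuming scheduling if and only if it is
simply-acceptable. Their proof rearranges derivations by a switching lemma
and relies on a denotational semantics for partial derivations. We give a
short, self-contained proof that needs neither. The idea is to leave a
derivation as it is and to measure each call by the value that its input
eventually takes. Each direction of the theorem then becomes one induction.
The semantic results, and the modular form of the criterion, follow as
by-products.
\end{abstract}

\section{Introduction}

\subsection{Background}

Under \emph{dynamic scheduling}, the atoms of a query run as coroutines: one
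atom may start working on data that another is still producing.
\emph{Input-consuming derivations}~\cite{S99} are an abstract model of this.
They allow any atom to be selected, provided that the step does not
instantiate its input arguments. A program is \emph{input terminating} if no
such derivation from a simply-moded query is infinite.

Bossi, Etalle, Rossi and Smaus~\cite{BERS01,BERS04} showed that a
simply-moded program is input terminating exactly when it is
\emph{simply-acceptable}. Roughly, this means that some level mapping
decreases from the head of each clause to each recursive body atom, whenever
the preceding body atoms belong to a suitable model.

The difficulty is that levels need not decrease when they are read off the
selected atoms. Take the program
\begin{quote}\tt
append([H|Xs],Ys,[H|Zs]) $\la$ append(Xs,Ys,Zs).\\
append([],Ys,Ys).
\end{quote}
in mode \texttt{append(In,In,Out)}, and let the level be the number of list
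cells in the first argument. In the query
\begin{quote}\tt
append([a,b],[],X), append(X,[],Y)
\end{quote}
let the producer and the consumer take turns. The three calls of the consumer
are selected with first arguments \texttt{[a|Z1]}, \texttt{[b|Z2]} and
\texttt{[]}, so their levels are $1,1,0$. The proof in~\cite{BERS01} deals
with this by reordering the derivation, using the Left-Switching Lemma
of~\cite{BER02}, so that producers run first. A semantics for partial
derivations, developed beforehand, then shows that the producers' results lie
in the model.

\subsection{Contributions}

We observe that no reordering is necessary. Later steps instantiate the three
arguments above to \texttt{[a,b]}, \texttt{[b]} and \texttt{[]}, whose levels
$2,1,0$ do decrease. In general, we show that once the input of a call stops
changing, the call has finitely many descendants, its output stops changing
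too, and its final value lies in the model. These three claims are proven by
a single induction, which establishes sufficiency. It works because the final
values of the variables of a clause form, factor by factor, just the kind of
substitution that simply-acceptability speaks about.

For necessity, the level of an atom is the length of its longest derivation,
and the model is the set of partially computed atoms. One lemma, which runs a
clause body from left to right, yields both the model property and the
decrease of levels.

The only results we use without proof are K\"onig's Lemma and the fact that
SLD-derivations are unique up to renaming.

Section~\ref{sec:prel} recalls the definitions, and Section~\ref{sec:prop}
records their elementary properties. Section~\ref{sec:term} proves the
characterisation. Section~\ref{sec:cons}, which is not needed for that proof,
derives the semantic and modularity results of~\cite{BERS01}.
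Section~\ref{sec:concl} compares the argument with earlier work.

\section{Preliminaries}\label{sec:prel}

Our notation is that of~\cite{Apt97,BERS01}. Programs are finite sets of
definite clauses, and programs and queries are written in a fixed language.
Bold letters stand for sequences, and $\approx$ for variance. For a
substitution $\sigma$, $\Dom(\sigma)$ is the set of variables that it moves,
and $\Ran(\sigma)$ is the set of variables in their images. Derivations need
not be maximal. We write $Q\der{\vartheta}Q'$ for a finite derivation,
possibly of length zero, whose mgu's compose to $\vartheta$.

We use the \emph{Variant Theorem}~\cite{LS91,Apt97} in the following form.
Suppose that $Q_1\der{\vartheta_1}Q_1'$ and $Q_2\der{\vartheta_2}Q_2'$, where
$Q_1\approx Q_2$, and that corresponding steps select the same position and
use variants of the same clause. Then
$(Q_1\vartheta_1,Q_1')\approx(Q_2\vartheta_2,Q_2')$.

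\subsection{Moded Programs}

A \emph{mode} divides the argument positions of each relation into input and
output positions. In $p(\bs,\bt)$, the inputs are $\bs$ and the outputs are
$\bt$. For a clause $c: H\la B_1,\dots,B_n$ we always write
\[
H=p(\bt_0,\bs_{n+1}),\qquad B_i=p_i(\bs_i,\bt_i)\quad(1\le i\le n).
\]

\begin{definition}[\cite{AE93}]
The clause $c$ is \emph{simply-moded} if $\bt_1,\dots,\bt_n$ is a sequence of
distinct variables and, for $1\le i\le n$, no variable of $\bt_i$ occurs in
$\bt_0,\bs_1,\dots,\bs_i$. A program is simply-moded if its clauses are. A
query $Q$ is simply-moded if $q\la Q$ is, where $q$ is a new relation without
arguments. The set of simply-moded atoms is denoted by $\SM$.
\end{definition}

Thus $\SM$ consists of the atoms $p(\bs,\bx)$ in which $\bx$ is a sequence of
distinct variables not occurring in $\bs$. We call a variable of $c$
\emph{extra} if it occurs in none of $\bt_0,\dots,\bt_n$.

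\begin{definition}[\cite{S99,BERS01}]
A derivation is \emph{input-consuming} if, at each step, the mgu leaves the
inputs of the selected atom unchanged. A program is \emph{input terminating}
if it has no infinite input-consuming derivation from a simply-moded query.
\end{definition}

\subsection{Simply-Acceptable Programs}

The next three definitions are from~\cite{BERS01}.

\begin{definition}
A substitution $\theta$ is \emph{simply-local} wrt.\ $c$ if
$\theta=\sigma_0\cdots\sigma_n$, where $\Dom(\sigma_i)\subseteq\Var(\bt_i)$
for all $i$ and
\[
\Ran(\sigma_0)\subseteq v_0,\qquad
\Ran(\sigma_i)\subseteq\Var(\bs_i\sigma_0\cdots\sigma_{i-1})\cup v_i
\quad(1\le i\le n)
\]
for some pairwise disjoint sets $v_0,\dots,v_n$ of variables not occurring in
$c$. We abbreviate $\sigma_0\cdots\sigma_i$ to $\theta_i$. Simply-local wrt.\
a query $Q$ means simply-local wrt.\ $q\la Q$.
\end{definition}

\begin{definition}
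A set $M$ of atoms, closed under variance, is a \emph{simply-local model} of
$P$ if $B_1\theta,\dots,B_n\theta\in M$ implies $H\theta\in M$, for every
clause $c$ of $P$ and every $\theta$ simply-local wrt.\ $c$.
\end{definition}

An intersection of simply-local models is again one. Hence there is a least
simply-local model $\LM$, and a least one containing $\SM$, denoted by $\PM$.

A relation $p$ \emph{refers to} $p'$ if some clause has $p$ in its head and
$p'$ in its body. The reflexive and transitive closure of ``refers to'' is
\emph{depends on}, and $p\simeq p'$ means that each depends on the other. Let
$\dep(p)$ be the number of relations on which $p$ depends. If $p$ refers to
$p'$, then $\dep(p')\le\dep(p)$, with equality only if $p\simeq p'$.

\begin{definition}
A \emph{moded level mapping} is a function $|\;|$ from atoms to $\mathbb N$
whose value does not depend on the outputs. Let $M\supseteq\SM$ be a
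simply-local model of $P$. Then $P$ is \emph{simply-acceptable wrt.}\ $M$ if
there is a moded level mapping such that, for every clause $c$ of $P$, every
$\theta$ simply-local wrt.\ $c$ and every $i\in[1,n]$,
\[
\text{if } B_1\theta,\dots,B_{i-1}\theta\in M \text{ and } p\simeq p_i
\text{ then } |H\theta|>|B_i\theta|.
\]
It is \emph{simply-acceptable} if this holds for some such $M$.
\end{definition}

\begin{remark}
As in the proofs of~\cite{BERS01}, a ``clause of $P$'' may be any variant of
one. This makes no difference for models, nor for level mappings that are
invariant under renaming, as they are by definition in~\cite{PRS02}. Our
sufficiency proof does not assume invariance, and our necessity proof
provides it, so both conventions are covered.\footnote{One of the two is
needed. The clause $\mathtt{p(X)\la p(Y)}$, in mode \texttt{p(In)}, loops.
Yet with these very variable names it meets the condition, if \texttt{p(Y)}
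has level $0$ and all other atoms have level $1$.}
\end{remark}

\section{Elementary Properties}\label{sec:prop}

\subsection{Input-Consuming Derivations}

For simply-moded queries, an input-consuming step amounts to matching the
inputs and then assigning the outputs. This is well known
(cf.~\cite{AE93,AL95,BERS01}), and we include the proof for completeness.

\begin{lemma}\label{lem:step}
Let the query $\bA,p(\bs,\bx),\bC$ and the clause $c:p(\bt,\bu)\la\bB$ be
simply-moded and variable disjoint. An input-consuming step resolving
$p(\bs,\bx)$ with $c$ exists iff $\bs=\bt\sigma$ for some $\sigma$ with
$\Dom(\sigma)\subseteq\Var(\bt)$. In that case
\[
\mu=\sigma\cup\{\bx/\bu\sigma\}
\]
is an mgu for such a step. It leaves the outputs of $\bA,\bB,\bC$ unchanged,
and the resolvent is simply-moded.
\end{lemma}

\begin{proof}
A unifier that fixes $\bs$ maps $\bt$ to $\bs$. Conversely, let
$\bs=\bt\sigma$. Then $\mu$ maps both atoms to $p(\bs,\bu\sigma)$. Any
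unifier $\eta$ satisfies $\bt\sigma\eta=\bt\eta$, hence $\sigma\eta=\eta$ and
$\bx\eta=\bu\sigma\eta$. So $\mu\eta=\eta$, and $\mu$ is most general.

By simply-modedness, $\mu$ changes $\bA,\bB,\bC$ only in the inputs of $\bB$,
where it inserts variables of $\bs$, and in the inputs of $\bC$, where it
inserts variables of $\bs$ or $c$. No variable of $\bs$ is an output of $\bB$
or $\bC$, and no variable of $c$ is an output of $\bC$. Hence the resolvent
is simply-moded.
\end{proof}

The matching condition is invariant under renaming. So, by the Variant
Theorem, an input-consuming derivation from a simply-moded query can be
reproduced step by step, up to variance, with the mgu's of
Lemma~\ref{lem:step}. The clause variants used can be chosen to share no
variable with each other, with the initial query, or with any given finite
set. \emph{From now on, programs are simply-moded, and ``derivation'' means
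an input-consuming derivation of this form from a simply-moded query.}

Consider a derivation that uses the clause variants $c_1,c_2,\dots$, and let
$\gamma_k$ be the composition of its first $k$ mgu's. Its \emph{calls} are
the atom occurrences in the initial query and in the bodies of the $c_k$,
\emph{as they are written there}, before any instantiation. The query after
$k$ steps consists of atoms $A\gamma_k$ for certain calls $A$, and by
Lemma~\ref{lem:step} these atoms still have their original outputs. If step
$k$ selects the atom coming from $A$, we say that $A$ is \emph{resolved} with
$c_k$, and that the body atoms of $c_k$ are the \emph{children} of $A$. The
\emph{descendants} of $A$ are $A$, its children, their children, and so on.
The form of the mgu's gives the following.

\begin{corollary}\label{cor:bound}
A derivation binds only the variables in the head inputs of the $c_k$ and the
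output variables of resolved calls. In particular, it never binds an extra
variable of a $c_k$, an output variable of an unresolved call, or an input
variable of a one-atom initial query.
\end{corollary}

\subsection{Simply-Local Substitutions}

\begin{lemma}\label{lem:local}
Let $\theta=\sigma_0\cdots\sigma_n$ be simply-local wrt.\ a simply-moded
clause $c$, and let $0\le i\le n$.
\begin{enumerate}
\item[(a)] $\Var(c\theta_i)\subseteq\Var(c)\cup v_0\cup\dots\cup v_i$.
\item[(b)] $\theta_i$ is the union of $\sigma_0,\dots,\sigma_i$.
\item[(c)] If $i\ge1$, then $B_i\theta_{i-1}=p_i(\bs_i\theta,\bt_i)$ and
$B_i\theta=B_i\theta_i$, and $\bs_i\theta$ contains no variable of $\bt_i$ or
$v_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $j$,
$\Ran(\sigma_j)\subseteq\Var(\bs_1,\dots,\bs_j)\cup v_0\cup\dots\cup v_j$.
This gives (a). It also shows that $\sigma_j$ introduces no variable of
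$\bt_k$ for $k>j$, which gives (b). Since $\bs_i$ contains no variable of
$\bt_i,\dots,\bt_n$, the equations in (c) follow from (b). Finally, the
variables of $\bs_i\theta=\bs_i\theta_{i-1}$ lie in
$\Var(\bs_1,\dots,\bs_i)\cup v_0\cup\dots\cup v_{i-1}$, which is disjoint
from $\Var(\bt_i)\cup v_i$.
\end{proof}

\section{Termination}\label{sec:term}

\subsection{Sufficiency of Simply-Acceptability}

Fix a derivation, finite or infinite.

\begin{definition}
An expression $e$ \emph{settles} if $e\gamma_k$ is the same for all
sufficiently late $k$. This final value is denoted by $\fin e$. For a call
$A$, let $V(A)$ be the set of variables of all the clause variants with which
descendants of $A$ are resolved.
\end{definition}

Note that an expression settles iff each of its variables does.

\begin{lemma}[Settling]\label{lem:settle}
Let $P$ be simply-acceptable wrt.\ $M$, and let $A=p(\bs,\bx)$ be a call.
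Suppose that $\bs$ settles and that $\fin\bs$ contains no variable of $\bx$
or $V(A)$. Then
\begin{enumerate}
\item[(i)] $A$ has finitely many descendants;
\item[(ii)] $A$ settles and $\fin A\in M$;
\item[(iii)] $\fin\bx=\bx$ or $\Var(\fin\bx)\subseteq\Var(\fin\bs)\cup V(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the \emph{rank} $\langle\dep(p),|p(\fin\bs,\bx)|\rangle$ of
$A$, ordered lexicographically.

If $A$ is never resolved, then it has no children, and $\fin\bx=\bx$ by
Corollary~\ref{cor:bound}. So $\fin A=p(\fin\bs,\bx)\in\SM\subseteq M$.

Otherwise, $A$ is resolved with some $c:H\la B_1,\dots,B_n$, and
$A\gamma_k=H\gamma_k$ from then on. Put
\[
v_0=\Var(\fin\bs),\qquad v_i=V(B_i)\quad(1\le i\le n).
\]
The set $V(A)$ is the disjoint union of $\Var(c),v_1,\dots,v_n$, and by
hypothesis it does not meet $v_0$. For $i=0,\dots,n$ in turn, we define
$\sigma_i$ so that $\theta_i=\sigma_0\cdots\sigma_i$ has these properties:
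\begin{enumerate}
\item[(1)] $\theta_i$ is simply-local wrt.\ $c$, with the sets
$v_0,\dots,v_n$ and with the factors after $\sigma_i$ empty;
\item[(2)] every variable $y$ of $c$ outside $\bt_{i+1},\dots,\bt_n$ settles,
and $\fin y=y\theta_i$;
\item[(3)] $B_1,\dots,B_i$ satisfy (i) and (ii).
\end{enumerate}

The head input $\bt_0$ settles to $\fin\bs$. Let $\sigma_0$ map each variable
of $\bt_0$ to its final value. Since extra variables are never bound,
(1)--(3) hold for $i=0$.

Now assume (1)--(3) for $i-1$. Then $\bs_i$ settles to $\bs_i\theta_{i-1}$.
By Lemma~\ref{lem:local}(c), this value contains no variable of $\bt_i$ or
$V(B_i)$, so the call $B_i$ meets the hypothesis of the lemma. Its rank is
smaller than that of $A$. Indeed, if $p\not\simeq p_i$ then
$\dep(p_i)<\dep(p)$. If $p\simeq p_i$, note that
$B_j\theta_{i-1}=\fin{B_j}\in M$ for $j<i$, so that simply-acceptability,
applied to $\theta_{i-1}$, gives
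\[
|p(\fin\bs,\bx)|=|H\theta_{i-1}|>|B_i\theta_{i-1}|=|p_i(\fin{\bs_i},\bt_i)|.
\]
Hence $B_i$ satisfies (i)--(iii), which gives (3). Let $\sigma_i$ map each
variable of $\bt_i$ to its final value. By (iii),
$\Ran(\sigma_i)\subseteq\Var(\bs_i\theta_{i-1})\cup v_i$, which gives (1).
Then (2) follows from Lemma~\ref{lem:local}(b).

Finally, take $i=n$. Claim (i) follows from (3). The substitution $\theta_n$
is simply-local and every $B_j\theta_n$ lies in the model $M$, so
$\fin A=H\theta_n\in M$. This is (ii), and (iii) follows from
Lemma~\ref{lem:local}(a).
\end{proof}

\begin{theorem}\label{thm:suff}
A simply-moded, simply-acceptable program $P$ is input terminating.
\end{theorem}

\begin{proof}
Let $P$ be simply-acceptable wrt.\ $M$, and consider a derivation from $Q$.
Add the clause $q\la Q$ to $P$ and the new atom $q$ to $M$. No relation of
$Q$ depends on $q$, so the enlarged program is simply-acceptable wrt.\ the
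enlarged model. Prefix the derivation with the step from $q$ to $Q$. The call
$q$ has no inputs, so by Lemma~\ref{lem:settle} it has finitely many
descendants. Each step resolves a different one of them.
\end{proof}

\subsection{Necessity of Simply-Acceptability}

For an atom $G$, we write $G^*$ for any simply-moded atom with the same
relation and the same inputs. All such atoms are variants of each other.

\begin{definition}
$\Comp_P$ is the set of all variants of atoms $A\vartheta$, where $A\in\SM$
and $A\der{\vartheta}\bR$ is a derivation in $P$, for some query $\bR$.
\end{definition}

Derivations of length zero show that $\SM\subseteq\Comp_P$. By
Corollary~\ref{cor:bound}, $A$ and $A\vartheta$ have the same inputs. So if
$G\in\Comp_P$, then every $G^*$ has a derivation $G^*\der{\tau}\bR$ with
$G^*\tau\approx G$.

\begin{lemma}[Replay]\label{lem:replay}
Let $\theta$ be simply-local wrt.\ a clause $c:H\la B_1,\dots,B_n$ of $P$,
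let $0\le i\le n$, and suppose that $B_1\theta,\dots,B_i\theta\in\Comp_P$.
Then there is a derivation $A\der{\eta}\bR,\bB$ of positive length such that
\[
A\approx(H\theta)^*\quad\text{and}\quad
(A\eta,\bB)\approx(H,B_{i+1},\dots,B_n)\theta_i .
\]
\end{lemma}

\begin{proof}
By induction on $i$.

\emph{Base.} The input of $H\theta$ is $\bt_0\sigma_0$, whose variables lie
in $\Var(\bt_0)\cup v_0$. Let $\rho$ swap these variables with new ones; it
fixes the variables of $c$ outside $\bt_0$. Let
$A=p(\bt_0\sigma_0\rho,\bx)$ with $\bx$ new. By Lemma~\ref{lem:step},
resolving $A$ with $c$ instantiates $A$ to $H\sigma_0\rho$ and yields the
query $(B_1,\dots,B_n)\sigma_0\rho$. Take $\bR$ empty.

\emph{Induction step.} Rename the derivation obtained for $i-1$ so that it
instantiates its initial atom to $H\theta_{i-1}$ and ends in
\[
\bR,\;D,\;(B_{i+1},\dots,B_n)\theta_{i-1},\qquad
\text{where } D=B_i\theta_{i-1}.
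\]
By Lemma~\ref{lem:local}(c), $D$ is a choice of $(B_i\theta)^*$, and
$B_i\theta=D\sigma_i$. So there is a derivation $D\der{\tau}\bR'$, using new
variables, with $D\tau\approx D\sigma_i$. Extend our derivation by performing
these steps on $D$. It remains to check that
$c\theta_{i-1}\tau\approx c\theta_{i-1}\sigma_i$.

Let $Z=\Var(c\theta_{i-1})\setminus\Var(\bt_i)$. Both $\tau$ and $\sigma_i$
fix $Z$. Each of $D\tau$ and $D\sigma_i$ shares with $Z$ exactly the
variables of the input of $D$: its other variables belong to $\bt_i$, or are
new, or belong to $v_i$, which misses $Z$ by Lemma~\ref{lem:local}(a). The
bijection of variables that takes $D\tau$ to $D\sigma_i$ is the identity on
their common input. It therefore extends, by the identity on $Z$, to a
bijection that takes $c\theta_{i-1}\tau$ to $c\theta_{i-1}\sigma_i$.
\end{proof}

The case $i=n$ gives $H\theta\approx A\eta\in\Comp_P$, and hence:

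\begin{corollary}\label{cor:model}
$\Comp_P$ is a simply-local model of $P$ containing $\SM$. In particular,
$\PM\subseteq\Comp_P$.
\end{corollary}

\begin{theorem}\label{thm:nec}
A simply-moded, input terminating program $P$ is simply-acceptable wrt.\
$\Comp_P$ and wrt.\ $\PM$.
\end{theorem}

\begin{proof}
Let $|G|$ be the greatest length of a derivation from $G^*$. Up to renaming,
a derivation is determined by its choices of position and clause, and there
are finitely many choices at each step. So $|G|$ exists by K\"onig's Lemma.
It is independent of the outputs of $G$ and invariant under renaming.

Let $\theta$ be simply-local wrt.\ a clause $H\la B_1,\dots,B_n$ of $P$, and
suppose that $B_1\theta,\dots,B_{i-1}\theta\in\Comp_P$. By
Lemma~\ref{lem:replay}, a variant of $(H\theta)^*$ reaches, in at least one
step, a query containing a variant of $B_i\theta_{i-1}$, that is, of
$(B_i\theta)^*$. Continuing with a longest derivation of that atom, we obtain
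$|H\theta|\ge1+|B_i\theta|$. Since $\PM\subseteq\Comp_P$, the same level
mapping works for $\PM$.
\end{proof}

\subsection{The Characterisation}

Theorems~\ref{thm:suff} and~\ref{thm:nec} together give the main theorem
of~\cite{BERS01}.

\begin{theorem}\label{thm:main}
For a simply-moded program $P$, the following are equivalent:
\begin{enumerate}
\item[(i)] $P$ is input terminating;
\item[(ii)] $P$ is simply-acceptable;
\item[(iii)] $P$ is simply-acceptable wrt.\ $\PM$.
\end{enumerate}
\end{theorem}

\section{Semantics and Modularity}\label{sec:cons}

The two semantic theorems of~\cite{BERS01} come out of the same two lemmas.

\begin{theorem}
Let $P$ and $Q$ be simply-moded. Up to variance, the instances $Q\vartheta$
computed by finite input-consuming derivations from $Q$ are exactly the
instances $Q\theta$ with $\theta$ simply-local wrt.\ $Q$ and all atoms of
$Q\theta$ in $\PM$. The same holds for successful derivations and $\LM$.
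\end{theorem}

\begin{proof}
Add to $P$ the clause $c:q(\by)\la Q$, where $\by$ lists $\Var(Q)$ and the
new relation $q$ has only output positions. The simply-local substitutions
wrt.\ $c$ are those wrt.\ $Q$.

Given a finite derivation from $Q$, prefix it with a step from $q(\bx)$ using
$c$. The proof of Lemma~\ref{lem:settle} uses simply-acceptability only to
decrease the rank, so it applies here with the number of descendants as the
rank. Let $M$ be $\PM$ together with all $q$-atoms. For the call $q(\bx)$,
properties (1)--(3) with $i=n$ give the required $\theta$. In a successful
derivation every call is resolved, so $\SM\subseteq M$ is not used, and $\LM$
can replace $\PM$.

Conversely, let the atoms of $Q\theta$ lie in $\PM\subseteq\Comp_P$.
Lemma~\ref{lem:replay}, applied to $c$ with $i=n$, gives a derivation that
instantiates $q(\bx)$ to a variant of $q(\by)\theta$. Omitting its first step
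and renaming, we obtain the required derivation from $Q$. If $\Comp_P$ is
defined from successful derivations only, then the proof of
Lemma~\ref{lem:replay} goes through with $\bR$ empty. That set is therefore a
simply-local model, so it contains $\LM$, and the same argument applies.
\end{proof}

The modular criterion of~\cite{BERS01} follows from the plain one. A relation
is \emph{defined} in $P$ if it occurs in the head of a clause of $P$.

\begin{theorem}
Let $P$ and $R$ be simply-moded programs such that no relation defined in $P$
occurs in $R$. Let $M\supseteq\SM$ be a simply-local model of $P\cup R$. If
$R$ is input terminating and $P$ is simply-acceptable wrt.\ $M$, then
$P\cup R$ is input terminating.
\end{theorem}

\begin{proof}
Let $M'$ consist of the atoms of $M$ that lie in $\Comp_R$ or whose relation
is defined in $P$. By Corollary~\ref{cor:model}, $M'$ is a simply-local model
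of $P\cup R$ containing $\SM$. Use the level mapping of $P$ for relations
defined in $P$, and that of Theorem~\ref{thm:nec} for $R$ elsewhere. Every
cycle of ``refers to'' lies within $P$ or within $R$, so $P\cup R$ is
simply-acceptable wrt.\ $M'$. Now apply Theorem~\ref{thm:suff}.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have reduced the characterisation of input termination to two inductions,
Lemmas~\ref{lem:settle} and~\ref{lem:replay}. The theorem itself, and the
notions in its statement, are due to Bossi, Etalle, Rossi and Smaus and to
the earlier work cited with the definitions.

The closest proof is that in the long version of~\cite{BERS01}, to which our
detailed comparison refers. It imports the Left-Switching Lemma and a
reduction to one-atom queries from the work published as~\cite{BER02}. It then
proves an Input Pushing Lemma and a decomposition of computed answers, shows
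that a fixpoint semantics agrees with the operational one, and compares the
sizes of derivation trees. In the present proof, no steps are permuted, no
derivation is transferred to an instance of its query, and no fixpoint is
constructed. The soundness of the semantics is part of the termination
induction. The journal version~\cite{BERS04} also bases the criterion on a
denotational semantics for partial derivations. The result is surveyed
in~\cite{PRS02}, and Smaus~\cite{S04} gives criteria for further selection
rules. We know of no earlier proof along the lines given here.

Several of our ingredients are borrowed. The ordering by dependency and level
is that of~\cite{BERS01}, and Lemma~\ref{lem:replay} is a direct form of the
completeness half of its semantics. Obtaining a level mapping from the size
of a search space goes back to Bezem~\cite{Bez93} and to Apt and
Pedreschi~\cite{AP93}. The switching arguments of~\cite{BER02,BERS01} already
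exploit the fact that, in an infinite derivation, the atoms to the left of
some atom are eventually no longer selected. Passing inputs down a tree of
calls and outputs up again follows the attribute grammar view of Deransart
and Ma{\l}uszy\'nski~\cite{DM93}. What we add is the use of final values
within the given derivation, which allows finiteness and membership in the
model to be proven together.

\end{document}
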